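\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\Ric}{\mathrm{Ric}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Div}{div}

\title{Existence and regularity of hypersurfaces of prescribed mean curvature in Finsler spacetimes}
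\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a spatially compact Finsler spacetime contains, between any two barriers, a smooth spacelike Cauchy hypersurface of prescribed mean curvature which maximizes the associated area functional.
We also show that every local maximizer of this functional is smooth and spacelike away from null geodesics without endpoints.
This extends theorems of Gerhardt and Bartnik from Lorentzian metrics to arbitrary Lorentz--Finsler structures, with no Berwald, reversibility, or curvature assumption.
Both results rest on an interior gradient estimate with optimal exponent.
As applications, we solve the Dirichlet problem for acausal boundary data and construct a constant mean curvature time function near a crushing singularity.
\end{abstract}

\section{Introduction}

Spacelike hypersurfaces of prescribed mean curvature are among the basic tools of Lorentzian geometry.
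They provide canonical time functions, and they enter the study of the constraint equations as well as many rigidity arguments.
Their equation is elliptic, but it degenerates when the hypersurface approaches the light cone, and the central problem of the theory is to exclude this.
In Minkowski space this was done by Cheng--Yau \cite{CY} and Bartnik--Simon \cite{BS}.
In curved spacetimes, Gerhardt \cite{Ge} and Bartnik \cite{Ba84} proved global gradient estimates, which led to existence between barriers and to constant mean curvature foliations near crushing singularities \cite{Ge}.
Bartnik \cite{Ba88} then showed that area maximizers are smooth except along null geodesics.

Much of global Lorentzian geometry has by now been carried over to \emph{Finsler spacetimes} \cite{Beem}, in which neither the light cones nor the proper time need be quadratic; see \cite{Sa} for a survey.
There are singularity theorems \cite{Mi-Ray,LMO}, also in low regularity \cite{EMOO}, a timelike splitting theorem \cite{COO}, and a null maximum principle and null splitting theorem \cite{Mi-null}.
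Mean curvature is central to these works, but the hypersurfaces in them are either given by hypothesis or generated by geodesics.
To our knowledge, it has remained open whether the theorems of Gerhardt and Bartnik hold in this setting, and even whether a spatially compact Finsler spacetime which first expands and then contracts must contain a smooth maximal hypersurface.

We answer these questions affirmatively for every Finsler spacetime with a smooth reference measure.
Between any two barriers there is a smooth spacelike hypersurface of prescribed mean curvature, and it maximizes the corresponding functional among all achronal competitors (Theorem~\ref{th:existence}).
Every local maximizer is smooth and spacelike outside a union of null geodesics without endpoints (Theorem~\ref{th:regularity}).
It follows that the Dirichlet problem with acausal boundary data is solvable (Corollary~\ref{cor:Dirichlet}).
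Under a lower bound on the weighted timelike Ricci curvature, a neighborhood of a crushing singularity is foliated by hypersurfaces of constant mean curvature (Theorem~\ref{th:CMC}).

The proofs have two main ingredients.
The first is an interior bound for the tilt of a solution (Theorem~\ref{th:gradient}).
As in \cite{Ba84,Ba88,Ge}, we apply the maximum principle to the tilt multiplied by a function of time.
The Lorentzian arguments use the Codazzi equation and the Laplacian of the induced metric, both of which acquire further terms in the Finsler case.
We instead read the equation as a continuity equation, in which the tilt is a density transported by an almost null vector field.
Up to controlled errors, the logarithm of this density satisfies the null Raychaudhuri inequality.
No connection or curvature tensor is needed, and the computation gives the optimal exponent.
Differentiating a continuity equation along its own velocity field is also familiar from Evans' work on weak KAM theory \cite{Ev}.

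The second ingredient is an elliptic regularization in the spirit of Ilmanen \cite{Il}.
We add one spatial dimension and find a solution which is monotone in the new variable.
Such a solution provides a calibration, as in \cite{AAC}, so that in the limit we obtain a smooth \emph{maximizer} and not merely a critical point.
The regularity of arbitrary maximizers then follows by penalization.

The paper has the following plan.
Section~\ref{sc:pre} collects the background on Finsler spacetimes and writes the mean curvature of a graph in a convenient form.
The gradient estimate occupies Section~\ref{sc:gradient}.
We prove existence in Section~\ref{sc:existence} and regularity in Section~\ref{sc:regularity}.
Section~\ref{sc:CMC} treats constant mean curvature foliations.

\section{Finsler spacetimes and their hypersurfaces}\label{sc:pre}

In what follows $M$ is a connected smooth manifold of dimension $n+1\ge 3$, and $\meas$ is a smooth positive measure on $M$.
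Repeated indices are summed.

\subsection{Cones and duality}

\begin{definition}[Finsler spacetime]
A \emph{Finsler spacetime} is given by a function $L\colon TM\longrightarrow\R$ and a smooth vector field $T$ such that
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $L$ is smooth off the zero section and positively $2$-homogeneous,
\item its fiberwise Hessian $g_v$ has signature $(-,+,\dots,+)$ at every $v\neq 0$, and
\item $L(T)<0$.
\end{enumerate}
\end{definition}

Let $\Omega_y$ be the component of $\{L<0\}\cap T_yM$ containing $T(y)$.
We call its elements \emph{timelike}, the nonzero elements of $\overline\Omega_y$ \emph{causal}, and those of $\partial\Omega_y$ \emph{null}; thus all these vectors are future-directed.
We put $F:=\sqrt{-2L}$ on $\overline\Omega$, and
\[
\Omega^*_y:=\{\xi\in T_y^*M \mid \xi(v)>0 \text{ for all causal } v\}.
\]
The cone $\Omega_y$ is convex, and $v\longmapsto \xi=-g_v(v,\cdot)$ is a diffeomorphism from $\overline\Omega\setminus 0$ onto $\overline{\Omega}{}^*\setminus 0$ \cite{Mi-cone}.
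Define $G(\xi):=-2L(v)$.
Then $\frac12G_\xi=v$ and $-\frac12G_{\xi\xi}=g_v^{-1}$, so that the following hold.
\begin{enumerate}[label=\textnormal{(G\arabic*)}]
\item $G$ is $2$-homogeneous and smooth on $\overline{\Omega}{}^*\setminus 0$ up to the boundary. It is positive on $\Omega^*$ and vanishes on $\partial\Omega^*$.
\item $-\frac12G_{\xi\xi}$ has signature $(-,+,\dots,+)$.
\item $\xi'(G_\xi(\xi))>0$ for all $\xi\in\overline{\Omega}{}^*_y\setminus\{0\}$ and $\xi'\in\Omega^*_y$.
\end{enumerate}
Set $F^*:=\sqrt G$, and $\nu(\xi):=F^*_\xi(\xi)$ for $\xi\in\Omega^*$.
The form $-F^*F^*_{\xi\xi}=-\frac12G_{\xi\xi}+\nu\otimes\nu$ is positive semidefinite with kernel $\R\xi$.
In particular $F^*$ is concave, and
\begin{equation}\label{eq:rCS}
\xi'\big(\nu(\xi)\big)\ge F^*(\xi')\qquad\text{for all }\xi\in\Omega_y^*,\ \xi'\in\overline{\Omega}{}^*_y.
\end{equation}

A smooth function $\tau$ is \emph{temporal} if $\d\tau\in\Omega^*$.
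The \emph{time reverse} of $(L,T)$ is the Finsler spacetime $(L(-\,\cdot),-T)$.
We use two known facts from causality theory.

First, if $M$ is globally hyperbolic, then $M=\R\times S$, where the first coordinate $t$ is temporal, $\partial_t$ is timelike, and the slices are Cauchy hypersurfaces \cite{FS,BeSu,Sa}.

Second, every point has arbitrarily small \emph{convex} neighborhoods $\CC$ \cite{Mi-convex}.
Any two points $y,y'\in\CC$ are joined by a unique geodesic in $\CC$, whose initial vector $\exp_y^{-1}(y')$ is continuous in $(y,y')$ and smooth off the diagonal.
This vector is timelike if $y'$ is reached from $y$ by a causal curve in $\CC$ which is not a reparametrized null geodesic.
By the Gauss lemma, $F\circ\exp_y^{-1}$ is temporal on the open set where $\exp_y^{-1}$ is timelike.

\subsection{Mean curvature of graphs}

A smooth hypersurface $\Sigma$ is \emph{spacelike} if it is locally the zero set of a temporal function $w$.
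Its \emph{normal}, \emph{tilt}, and \emph{mean curvature} are
\[
\nu:=\nu(\d w),\qquad \varphi:=\frac{\d w(T)}{F^*(\d w)},\qquad H:=\Div_\meas\big(\nu(\d w)\big)\big|_\Sigma .
\]
They do not depend on $w$; for $H$ this follows from $F^*_{\xi\xi}\,\xi=0$.
Time reversal preserves $\varphi$ and changes the sign of $H$.

Let $(t,x)$ be coordinates with $\partial_t=T$, and write $\meas=\sigma\,\d t\,\d x$.
The set $\EE$ of all $(x,z,p)$ such that $\d t-p_i\,\d x^i\in\overline{\Omega}{}^*_{(z,x)}$ has compact convex fibers over $(x,z)$.
On $\EE$ we define
\[
Z:=G(\d t-p_i\,\d x^i),\quad W:=\sqrt Z,\quad X^i:=-\tfrac12Z_{p_i},\quad a^{ij}:=-\tfrac12Z_{p_ip_j}.
\]
The functions $Z$, $X$, and $a$ are smooth up to the boundary of $\EE$, and Euler's identity gives
\begin{equation}\label{eq:Gxi}
\tfrac12G_\xi=(Z+p_iX^i)\,\partial_t+X^i\,\partial_i .
\end{equation}
In the interior of $\EE$, the matrix $Za+X\otimes X=-W^3W_{pp}$ is positive definite.
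The next observation expresses the strong convexity of the light cone; compare \cite[(2.1)]{Mi-null}.

\begin{lemma}[Nondegeneracy at the light cone]\label{lm:cone}
Over a compact set of pairs $(x,z)$ there are $Z_0,c>0$ such that, wherever $Z\le Z_0$, we have $|X|\ge c$ and $a^{ij}\eta_i\eta_j\ge c\,|\eta|^2$ for all $\eta$ with $\eta_iX^i=0$.
\end{lemma}

\begin{proof}
By compactness it suffices to consider points with $Z=0$.
There $X\neq0$ by \eqref{eq:Gxi} and (G3), and $\xi=\d t-p_i\,\d x^i$ is null for the Lorentzian form $-\frac12G_{\xi\xi}$.
If $\eta\neq 0$ and $\eta_iX^i=0$, then $\eta_i\,\d x^i$ is orthogonal to $\xi$ for this form and is not a multiple of $\xi$.
Hence it has positive square.
\end{proof}

We call a smooth function $u$ \emph{spacelike} if its graph $\{t=u(x)\}$ is.
Functions on $\EE$ will be evaluated at $(x,u,Du)$, and $D_i$ is the total derivative.
On the graph we have $\varphi=1/W$, and we put $\lambda:=\log\varphi$.
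Taking $w=t-u(x)$ and using \eqref{eq:Gxi}, we find that the mean curvature is
\begin{equation}\label{eq:Hdiv}
H[u]=W_z+D_i\bigg(\frac{X^i}{W}\bigg)+\nu(\log\sigma)=\frac{(\sigma W)_z-D_i(\sigma W_{p_i})}{\sigma}.
\end{equation}
Expanding the middle expression, and differentiating $Z=\e^{-2\lambda}$, we obtain the two identities on which everything below rests:
\begin{align}
a^{ij}u_{ij}+X^i\lambda_i&=\e^{-\lambda}H[u]+k,\label{eq:E}\\
X^ju_{ij}&=Z\lambda_i+b_i.\label{eq:I}
\end{align}
Here $b_i:=\frac12(Z_{x^i}+Z_zp_i)$ and $k:=-\frac12Z_z-X^i_{x^i}-X^i_zp_i-\frac12G_\xi(\log\sigma)$ are smooth on $\EE$ up to the boundary.

The operator $H$ is quasilinear and elliptic, with principal coefficients $-W_{pp}$.
In particular we have the \emph{touching principle}: if two spacelike functions satisfy $u\ge v$, then $H[u]\ge H[v]$ wherever $u=v$.

\begin{lemma}[Estimates under a tilt bound]\label{lm:elliptic}
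Consider spacelike solutions of $H[u]=f(u,x)$ on a ball, with graphs in a fixed compact set and with a fixed bound on $\varphi$.
For some $\beta\in(0,1)$, they satisfy interior $C^{2,\beta}$-bounds which depend on $f$ only through its $C^1$-norm, and interior bounds on all derivatives in terms of those of $f$.
The same holds up to the flat side of a half-ball on which $u$ is constant.
\end{lemma}

\begin{proof}
The triples $(x,u,Du)$ stay in a compact subset of the interior of $\EE$, where the equation is uniformly elliptic with smooth coefficients.
The H\"older gradient estimates \cite[Theorems~13.6, 13.7]{GT} and Schauder theory apply.
\end{proof}

\subsection{The area functional}

A locally Lipschitz function $u$ is \emph{admissible} if $(x,u,Du)\in\EE$ almost everywhere.
Given $f\in C^\infty(M)$, we set
\[
\JJ_f(u):=\int \sigma W(x,u,Du)\,\d x-\int\!\!\int^{u(x)}(\sigma f)(z,x)\,\d z\,\d x .
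\]
The first term is the \emph{area} of the graph.
It does not depend on the coordinates, and for spacelike $u$ it is the flux of $\nu$ through the graph.
The choice of the lower limit in the second term only changes $\JJ_f$ by a constant.
By \eqref{eq:Hdiv}, the Euler--Lagrange equation is $H=f$.

Admissible functions with graphs in a compact set are uniformly locally Lipschitz.
The integrand $-\sigma W$, extended by $+\infty$ outside $\EE$, is lower semicontinuous and convex in $p$.
Thus uniform limits of admissible functions are admissible, and $\JJ_f$ is upper semicontinuous under such limits \cite{Io}.

\begin{lemma}[Admissible graphs are achronal]\label{lm:achronal}
Let $u$ be admissible.
A causal curve which lies over the domain of $u$ and joins two points of its graph is contained in the graph, and is not timelike.
Conversely, a function is admissible if its open epigraph is a future set.
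\end{lemma}

\begin{proof}
Put $w:=t-u(x)$.
Locally there is $C$ such that, if $v$ is causal at $(t,x)$, then $v+C|w||v|\,\partial_t$ is causal at $(u(x),x)$.
Hence $\xi(v)\ge -C|w||v|$ for $\xi=\d w$ almost everywhere, and therefore for every $\xi$ in the Clarke differential of $w$.
By the chain rule and Gronwall's lemma, each of the conditions $w\ge0$ and $w>0$ persists along causal curves.
This proves the first claim.
On the graph, the Clarke differential lies in $\overline{\Omega}{}^*\setminus0$ and is positive on timelike vectors, so no timelike curve lies in the graph.

If the epigraph is a future set, then $u$ is locally Lipschitz because $\partial_t$ is timelike.
At points of differentiability, $\d t-\d u$ is nonnegative on timelike vectors.
\end{proof}

\section{The gradient estimate}\label{sc:gradient}

This section uses only the properties (G1)--(G3) of $G$.

\begin{theorem}[Interior gradient estimate]\label{th:gradient}
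Let $\tau$ be temporal on an open set $U\subset M$, let $Q\subset U$ be compact, and let $A>0$.
Then there is $C>0$ with the following property.
Suppose that $\Sigma\subset U$ is a spacelike hypersurface without boundary such that
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $\Sigma\cap\{\tau\ge0\}$ is a compact subset of $Q$, and
\item $H=f$ on $\Sigma$, for a smooth function $f$ with $|f|+|\d f|\le A$ on $Q$.
\end{enumerate}
Then
\[
\varphi\le C\,\tau^{1-n}\qquad\text{on }\Sigma\cap\{\tau>0\}.
\]
\end{theorem}

For a constant $\Lambda\ge1$, we consider on $\Sigma\cap\{\tau>0\}$ the functions
\begin{equation}\label{eq:Phi}
\Phi:=\lambda+\Psi(\tau),\qquad P:=\Psi'(\tau),\qquad\text{where }\Psi(\tau):=(n-1)\log\tau+\Lambda\tau .
\end{equation}
Note that $P\ge\Lambda$.

\begin{lemma}[No maximum near the light cone]\label{lm:nomax}
If $\Lambda$ is sufficiently large, independently of $\Sigma$ and $f$, then $\Phi$ has no local maximum at a point where $ZP\le1$.
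\end{lemma}

\begin{proof}
Suppose that it has one.
Cover $Q$ by finitely many relatively compact coordinate patches with $\partial_t=T$, and write $\Sigma$ near the maximum point as the graph of $u$.
The constants $C$, and those implicit in $O(\cdot)$, do not depend on $\Lambda$, $u$, or $f$.
Since $Z\le1/\Lambda$, we may assume that Lemma~\ref{lm:cone} applies.

\setcounter{step}{0}
\begin{step}
We collect the first-order information.
Put $\hat\tau(x):=\tau(u(x),x)$.
By \eqref{eq:Gxi}, (G3), and compactness, there is $c_0>0$ such that for large $\Lambda$,
\begin{equation}\label{eq:gamma}
\gamma:=X^i\hat\tau_i=\d\tau\big(\tfrac12G_\xi\big)-Z\,\partial_t\tau\ge c_0 .
\end{equation}
We also have $D\hat\tau=O(1)$ and $\gamma=O(1)$.
At the maximum point $D\lambda=-P\,D\hat\tau$, so that $D\lambda=O(P)$ and $Z\,D\lambda=O(1)$.
Hence \eqref{eq:I} and \eqref{eq:E} give
\begin{equation}\label{eq:first}
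X^ju_{ij}=O(1),\qquad a^{ij}u_{ij}=P\gamma+O(1).
\end{equation}
For any fixed smooth function $h$ on $\EE$, it follows that
\begin{equation}\label{eq:Dh}
D_lh=O(1+|D^2u|),\qquad X^lD_lh=O(1).
\end{equation}
\end{step}

\begin{step}
We differentiate the two identities.
Apply $a^{il}D_l$ to \eqref{eq:I}.
We have $D_lX^j=a^{jm}u_{ml}+O(1)$, $D_lZ=-2Z\lambda_l$, and $Z|D\lambda|^2=O(P)$.
Therefore
\[
a^{il}X^ju_{ijl}+\trace\big[(a\,D^2u)^2\big]=Za^{il}\lambda_{il}+O(P+|D^2u|).
\]
Next apply $X^lD_l$ to \eqref{eq:E}, with $H[u]=f$.
By \eqref{eq:Dh} and $X^lD_l(\e^{-\lambda}f)=O(P)$,
\[
a^{ij}X^lu_{ijl}+X^iX^l\lambda_{il}=O(P+|D^2u|).
\]
The third derivatives in these two equations agree.
Eliminating them, we arrive at
\begin{equation}\label{eq:Bochner}
(Za^{ij}+X^iX^j)\,\lambda_{ij}=\trace\big[(a\,D^2u)^2\big]+O(P+|D^2u|).
\end{equation}
\end{step}

\begin{step}
We bound the right-hand side of \eqref{eq:Bochner} from below.
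Let $\Pi$ be the Euclidean orthogonal projection onto $X^\perp$.
Since $|X|\ge c$, \eqref{eq:first} shows that $D^2u=\Pi\,D^2u\,\Pi+O(1)$.
By Lemma~\ref{lm:cone}, $a_0:=\Pi a\Pi$ is uniformly positive definite on the $(n-1)$-dimensional space $X^\perp$.
The symmetric endomorphism $B:=a_0^{1/2}\,\Pi\,D^2u\,\Pi\,a_0^{1/2}$ of $X^\perp$ thus satisfies
\begin{gather*}
|D^2u|=O(1+|B|),\qquad \trace B=P\gamma+O(1),\\
\trace\big[(a\,D^2u)^2\big]=|B|^2+O(1+|B|).
\end{gather*}
If $B^\circ$ is the trace-free part of $B$, then $|B|^2=(\trace B)^2/(n-1)+|B^\circ|^2$ and $|B|\le|B^\circ|+CP$.
Since $|B^\circ|^2-C|B^\circ|\ge-C^2/4$, we deduce
\begin{equation}\label{eq:lower}
(Za^{ij}+X^iX^j)\,\lambda_{ij}\ge\frac{P^2\gamma^2}{n-1}-CP .
\end{equation}
\end{step}

\begin{step}
Finally we use the second-order condition
\[
D^2\lambda\le\frac{n-1}{\tau^2}\,D\hat\tau\otimes D\hat\tau-P\,D^2\hat\tau ,
\]
which we contract with the positive definite matrix $Za+X\otimes X$.
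We have $D^2\hat\tau=\partial_t\tau\,D^2u+O(1)$, so \eqref{eq:first} and $ZP\le1$ give $(Za^{ij}+X^iX^j)\,\hat\tau_{ij}=O(1)$.
Moreover $(Za^{ij}+X^iX^j)\,\hat\tau_i\hat\tau_j=\gamma^2+O(Z)$, and $Z/\tau^2\le ZP^2\le P$.
Hence
\[
(Za^{ij}+X^iX^j)\,\lambda_{ij}\le\frac{(n-1)\,\gamma^2}{\tau^2}+CP .
\]
Comparing with \eqref{eq:lower} and using $P=(n-1)/\tau+\Lambda$, we obtain
\[
CP\ge\frac{\gamma^2}{n-1}\bigg(P^2-\frac{(n-1)^2}{\tau^2}\bigg)\ge\frac{c_0^2\,\Lambda P}{n-1}.
\]
This is impossible for large $\Lambda$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gradient}]
Fix $\Lambda$ as in Lemma~\ref{lm:nomax}.
By (1), $\Phi$ attains its maximum on $\Sigma\cap\{\tau>0\}$.
At that point $ZP>1$, that is, $\varphi^2<(n-1)/\tau+\Lambda$.
Thus
\[
\varphi\,\tau^{n-1}\le\max\e^{\Phi}\le\sup_{Q\cap\{\tau>0\}}\bigg(\frac{n-1}{\tau}+\Lambda\bigg)^{1/2}\tau^{n-1}\,\e^{\Lambda\tau},
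\]
and the right-hand side is finite because $n\ge2$.
\end{proof}

\begin{remark}[Optimality of the exponent]
The constant depends on $\tau$ only through its $C^2$-norm on $Q$ and the constant $c_0$ in \eqref{eq:gamma}.
In Minkowski space, with $r=|x|$, the graph of $u=\int_0^r(1+\rho^{2n-2})^{-1/2}\,\d\rho$ is maximal away from the origin, and $\varphi\sim r^{1-n}$ as $r\to0$.
The theorem applies to $\tau=t-\frac12(\sqrt{1+r^2}-1)-\varepsilon$, uniformly in $\varepsilon\in(0,1)$.
Letting $\varepsilon\to0$ shows that $1-n$ cannot be replaced by a larger exponent.
\end{remark}

\section{Existence between barriers}\label{sc:existence}

\subsection{Slabs}

\begin{definition}[Slab]
A \emph{slab} is a subset of $M$ of the form $N=[0,1]\times S$, where $S$ is a closed connected manifold, the first coordinate $t$ is temporal, and $\partial_t$ is timelike.
We write $S_t$ for its slices, and on a slab we take $T=\partial_t$.
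\end{definition}

\begin{lemma}[Regions between Cauchy hypersurfaces]\label{lm:slab}
Let $M=\R\times S$ be globally hyperbolic with $S$ compact, and let $u_-<u_+$ be spacelike functions on $S$.
Then $N=\{u_-\le t\le u_+\}$ is a slab, after reparametrizing the integral curves of $\partial_t$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, the function $w:=t-u_-$ is temporal on $\{0\le w\le\varepsilon\}$.
Choose smooth nondecreasing functions $\alpha_1,\alpha_2$ on $[0,\infty)$ which are constant on $[\varepsilon,\infty)$.
We require $\alpha_1(0)=0$ and $\alpha_1'>0$ on $[0,\varepsilon)$, as well as $\alpha_2=0$ near $0$ and $\alpha_2=1$ on $[\varepsilon/2,\infty)$.
If $t+C>0$ on $N$, then $\tau_-:=\alpha_1(w)+\alpha_2(w)\,(t+C)$ is temporal on $N$, vanishes on the graph of $u_-$, and is positive elsewhere.
By time reversal, there is a temporal $\tau_+$ which vanishes on the graph of $u_+$ and is negative elsewhere in $N$.
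The differential of $\tau_-/(\tau_--\tau_+)$ is a positive multiple of $\tau_-\,\d\tau_+-\tau_+\,\d\tau_-\in\Omega^*$, so this function is the required coordinate.
\end{proof}

\begin{theorem}[Existence of a smooth maximizer]\label{th:existence}
Let $N$ be a slab, and let $f$ be a smooth function such that
\begin{equation}\label{eq:barrier}
H(S_0)\ge f\ \text{ on }S_0,\qquad H(S_1)\le f\ \text{ on }S_1 .
\end{equation}
Then there is a smooth spacelike function $v\colon S\longrightarrow[0,1]$ whose graph has mean curvature $f$.
Moreover, $v$ can be chosen so that $\JJ_f(v)\ge\JJ_f(v')$ for every admissible $v'\colon S\longrightarrow[0,1]$.
\end{theorem}

By Lemma~\ref{lm:slab}, the barriers $S_0$ and $S_1$ may be any two disjoint compact spacelike Cauchy hypersurfaces, with $S_0$ in the past of $S_1$.
For $f=0$, we find a smooth maximal Cauchy hypersurface between an expanding one and a later contracting one.

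\subsection{The regularized problem}

We add a spatial coordinate $s$ with dual variable $\eta$.
On $N\times\R$ we use the measure $\meas\otimes\d s$ and the function
\[
\widetilde G(\xi,\eta):=G(\xi)-\eta^2\qquad\text{on }\{\xi\in\overline{\Omega}{}^*,\ \eta^2\le G(\xi)\}.
\]
Nonzero elements of this convex cone have $\xi\neq0$, so (G1) and (G2) hold for $\widetilde G$.
Property (G3) follows from that of $G$ and \eqref{eq:rCS}.
Thus Section~\ref{sc:gradient} and Lemma~\ref{lm:elliptic} apply, with $n+1$ in place of $n$.
We write $\widetilde H$ for the mean curvature in $N\times\R$.
If $u$ does not depend on $s$, then $\widetilde H[u]=H[u]$.

Given $R>0$, we look for a smooth spacelike function $u\colon S\times[0,R]\longrightarrow[0,1]$ with
\begin{equation}\label{eq:reg}
\widetilde H[u]=f(u,x),\quad u(\cdot,0)=0,\quad u(\cdot,R)=1,\quad u_s>0\ \text{ on }S\times[0,R].
\end{equation}
The graph of such a function can be written as $\{s=w(y)\}$ with $w\colon N\longrightarrow[0,R]$, and $\d w-\d s=(\d t-\d u)/u_s$ along it.
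It is spacelike exactly when $w$ is temporal and $G(\d w)>1$.
Computing $\widetilde H$ with the defining function $w-s$ gives
\begin{equation}\label{eq:V}
\widetilde H=\Div_\meas V,\qquad V:=\mu\,\nu(\d w),\qquad \mu:=\bigg(1-\frac1{G(\d w)}\bigg)^{-1/2}>1 .
\end{equation}

\begin{lemma}[Tilt bound up to the boundary]\label{lm:boundary}
There is $R_0$ such that, for $R\ge R_0$, the tilt of every solution of \eqref{eq:reg} is bounded in terms of the slab and $\|f\|_{C^1}$, independently of $R$.
\end{lemma}

\begin{proof}
Choose $\kappa>0$ with $\kappa^2<\min_NG(\d t)$, and let $R_0>2(1+2/\kappa)$.
Fix $s_0\in[0,R/2]$.
The function
\[
\tau:=t+1-\kappa\big(\sqrt{1+(s-s_0)^2}-1\big)
\]
is temporal on $N\times\R$, at least $1$ on $\{s=s_0\}$, and negative for $|s-s_0|\ge1+2/\kappa$.
In particular it is negative on $\{s=R\}$.
As translations in $s$ preserve all data, the constants below do not depend on $s_0$ or $R$.

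Define $\Phi$ and $P$ by \eqref{eq:Phi}, with $n+1$ in place of $n$.
In this proof, $Z$, $X$, $a$, and $\lambda$ refer to $\widetilde G$.
We claim that for large $\Lambda$ the maximum of $\Phi$ is not attained at a point with $ZP\le1$.
Lemma~\ref{lm:nomax} excludes interior points, so we consider a point with $s=0$.
Let the indices $i,j$ refer to coordinates on $S$.
At this point $u_i=u_{ij}=0$, and
\[
\lambda_i=-P\hat\tau_i=O(P),\qquad \lambda_s+P\hat\tau_s\le0 .
\]
The $s$-component of $X$ is $q:=u_s>0$, and $q^2=G(\d t)-Z$ is bounded away from zero for large $\Lambda$.
Also $a^{is}=0$ and $a^{ss}=1$.
The $i$-components of \eqref{eq:I} give $u_{is}=O(1)$, and then the $s$-component gives $u_{ss}=Z\lambda_s/q+O(1)$.
Equation \eqref{eq:E} reads
\[
u_{ss}+X^i\lambda_i+q\lambda_s=O(1).
\]
Hence $(q+Z/q)\,\lambda_s=O(P)$.
This implies $Z\lambda_s=O(1)$, so $u_{ss}=O(1)$ and $X^i\lambda_i+q\lambda_s=O(1)$.
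Together with \eqref{eq:gamma} we get
\[
0\ge q\,(\lambda_s+P\hat\tau_s)=X^i\lambda_i+q\lambda_s+P\gamma\ge c_0\Lambda-C,
\]
which is false for large $\Lambda$.

As in the proof of Theorem~\ref{th:gradient}, the claim bounds $\varphi$ on $\{s=s_0\}$.
The case $s_0\ge R/2$ follows by time reversal, with $t$ and $s$ replaced by $1-t$ and $R-s$.
\end{proof}

\begin{proposition}[Solvability of the regularized problem]\label{pr:reg}
If both inequalities in \eqref{eq:barrier} are strict, then \eqref{eq:reg} has a solution for all sufficiently large $R$.
\end{proposition}

\begin{proof}
We use the method of continuity.

\setcounter{step}{0}
\begin{step}
We construct a starting point.
Let $\chi$ be an increasing diffeomorphism of $[0,1]$, and put $w:=R\,\chi(t)$.
For large $R$ we have $\epsilon:=1/G(\d w)<1/2$.
By \eqref{eq:V}, the function $u=\chi^{-1}(s/R)$ solves \eqref{eq:reg} with right-hand side
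\[
f_R:=\mu\,H(S_t)+\nu(\mu),\qquad \nu=\nu(\d t),\quad \mu=(1-\epsilon)^{-1/2}.
\]
We have $0\le\mu-1\le\frac12\mu^3\epsilon$ and
\[
\nu(\mu)=-\tfrac12\,\mu^3\epsilon\,\bigg(2\,\frac{\chi''}{\chi'}\,F^*(\d t)+\nu\big(\log G(\d t)\big)\bigg).
\]
Fix $\chi$, independently of $R$, such that $\chi''/\chi'$ is sufficiently large at $0$ and sufficiently negative at $1$.
Then $f_R<H(S_0)$ on $S_0$ and $f_R>H(S_1)$ on $S_1$.
Hence all the functions $f^\theta:=(1-\theta)f_R+\theta f$, $\theta\in[0,1]$, satisfy \eqref{eq:barrier} strictly.
Let $\Theta$ be the set of $\theta$ for which \eqref{eq:reg} is solvable with $f^\theta$ in place of $f$.
It contains $0$.
\end{step}

\begin{step}
The set $\Theta$ is open in $[0,1]$.
Indeed, let $\LL$ be the linearization of $u\longmapsto\widetilde H[u]-f^\theta(u,x)$ at a solution.
Translation invariance gives $\LL u_s=0$.
Since $u_s>0$ up to the boundary, the operator $\zeta\longmapsto\LL(u_s\zeta)$ is elliptic and has no zeroth-order term.
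Thus the Dirichlet problem for $\LL$ is uniquely solvable, and the implicit function theorem applies in $C^{2,\beta}$.
The nearby solutions are smooth and spacelike and satisfy $u_s>0$.
In particular they take values in $[0,1]$.
\end{step}

\begin{step}
The set $\Theta$ is closed.
By Lemmas~\ref{lm:boundary} and \ref{lm:elliptic}, solutions for $\theta_j\to\theta$ subconverge smoothly to a spacelike solution $u$ with the right boundary values and with $u_s\ge0$.
Since $\LL u_s=0$ and $u_s\not\equiv0$, the strong maximum principle gives $u_s>0$ for $0<s<R$.

Suppose that $u_s(x,0)=0$.
Then $u$ and $Du$ vanish at $(x,0)$, and $D^2u\ge0$ there because $u\ge0$.
Ellipticity gives $\widetilde H[u]\ge H(S_0)>f^\theta$ at this point, a contradiction.
In the same way, $u_s(x,R)=0$ would give $\widetilde H[u]\le H(S_1)<f^\theta$.
Therefore $\theta\in\Theta$, and we conclude that $\Theta=[0,1]$.\qedhere
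\end{step}
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{th:existence}]
Assume first that \eqref{eq:barrier} is strict, and let $u^R$ solve \eqref{eq:reg}.
By Lemmas~\ref{lm:boundary} and \ref{lm:elliptic}, the tilt and all derivatives of $u^R$ are bounded independently of $R$.
Fix a smooth probability measure $\d x$ on $S$.
Since $\int_0^R\!\int_Su^R_s\,\d x\,\d s=1$, there is $s_R\in[R/3,2R/3]$ with $\int_Su^R_s(x,s_R)\,\d x\le3/R$.
Along a sequence $R\to\infty$, the functions $u^R(\cdot,s_R+\cdot)$ converge smoothly on $S\times[-1,1]$ to a spacelike solution $u$ of $\widetilde H[u]=f$.
Its derivative $u_s\ge0$ solves the linearized equation and vanishes at $s=0$, so it vanishes identically.
Thus $v:=u(\cdot,0)$ is spacelike and $H[v]=f$.

To show that $v$ is a maximizer, let $V_R$ and $\mu_R$ be associated with $u^R$ by \eqref{eq:V}.
Let $\mathcal F_R$ be the flux of $V_R$ through $S_0$, and take $0$ as the lower limit in the definition of $\JJ_f$.
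Since $\Div_\meas V_R=f$, the divergence theorem gives, for every admissible $v'$,
\begin{equation}\label{eq:flux}
\int_S\sigma\,(\d t-\d v')(V_R)\,\d x-\int_{\{0\le t\le v'\}}f\,\d\meas=\mathcal F_R .
\end{equation}
By \eqref{eq:rCS} and $\mu_R>1$, the first integrand is at least $\sigma W(x,v',Dv')$.
Hence $\JJ_f(v')\le\mathcal F_R$.

Now apply \eqref{eq:flux} to $v^R:=u^R(\cdot,s_R)$.
Its graph is a level set of $w$, so the first integrand equals $\mu_R\,\sigma W(x,v^R,Dv^R)$.
On this graph $G(\d w)=W(x,v^R,Dv^R)^2/(u^R_s)^2$ tends to infinity uniformly, whence $\mu_R\to1$.
Therefore $\mathcal F_R\to\JJ_f(v)$, which proves $\JJ_f(v')\le\JJ_f(v)$.

In the general case, we apply this result to $f+\varepsilon\,(t-\frac12)$.
The resulting maximizers have bounded tilt by Theorem~\ref{th:gradient} with $\tau=t+1$.
By Lemma~\ref{lm:elliptic} they subconverge smoothly as $\varepsilon\to0$, and the limit has the asserted properties.
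\end{proof}

\section{Regularity of maximizers}\label{sc:regularity}

\subsection{The singular set}

\begin{definition}[Local maximizer]
Let $f\in C^\infty(M)$.
A subset $\Sigma\subset M$ is a \emph{local maximizer} of $\JJ_f$ if each of its points has a coordinate neighborhood $I\times B$, with $t$ temporal and $\partial_t$ timelike, such that
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $\Sigma\cap(I\times B)$ is the graph of an admissible function $u\colon B\longrightarrow I$, and
\item $\JJ_f(v)\le\JJ_f(u)$ for every admissible $v\colon B\longrightarrow I$ such that $v-u$ has compact support.
\end{enumerate}
We denote by $\sing(\Sigma)$ the set of points of $\Sigma$ having no neighborhood in which $\Sigma$ is smooth and spacelike with $H=f$.
\end{definition}

\begin{theorem}[Regularity of local maximizers]\label{th:regularity}
Let $\Sigma$ be a local maximizer of $\JJ_f$.
Then $\sing(\Sigma)$ is the union of the null geodesics which lie in $\Sigma$ and have no endpoint in $\Sigma$.
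In particular, if $\Sigma$ is compact and $M$ carries a temporal function, then $\Sigma$ is smooth and spacelike, with mean curvature $f$.
\end{theorem}

The singular set can be nonempty: a null hyperplane in Minkowski space has no competitor other than itself.
The theorem is a consequence of the following local statement.

\begin{proposition}[Points which emit no light ray]\label{pr:local}
Let $\Sigma$ be a local maximizer of $\JJ_f$, and let $y_0\in\Sigma$.
If no null geodesic segment starting at $y_0$ lies in $\Sigma$, then $y_0\notin\sing(\Sigma)$.
\end{proposition}

\begin{proof}
We take coordinates as in the definition, with $y_0=(0,0)$ and $T=\partial_t$.
Choose $\varepsilon,\rho>0$ with $[-2\varepsilon,2\varepsilon]\times\overline B_\rho\subset I\times B$, where $B_\rho$ is the ball of radius $\rho$ about $0$.

\setcounter{step}{0}
\begin{step}
We transplant the problem to a slab.
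Let $S$ be a flat torus containing $B_{\rho/2}$, and let $\pi\colon S\longrightarrow B_\rho$ be a smooth map which is the identity on $B_{\rho/4}$.
On $(-2\varepsilon,2\varepsilon)\times S$ we use the data $L((t,\pi(x)),\cdot)$, $\sigma(t,\pi(x))$, and $f(t,\pi(x))$, expressed in the coordinate frame.
This is a Finsler spacetime which agrees with the original one over $B_{\rho/4}$.
The set $N:=[-\varepsilon,\varepsilon]\times S$ is a slab, up to an affine change of $t$.

Let $\CC\subset(-\varepsilon/2,\varepsilon/2)\times B_{\rho/4}$ be a convex neighborhood of $y_0$.
Choose $r>0$ so small that the graph $K$ of $u$ over $\overline B_r$ lies in $\CC$.
On $K$ we have $t=O(r)$, and causal curves in $N$ have bounded speed $|\d x/\d t|$.
So for small $r$, a timelike curve in $N$ between two points of $K$ stays over $B_{\rho/4}$.
By Lemma~\ref{lm:achronal} there is no such curve.

The union of $\{t>\varepsilon/2\}$ and the chronological future of $K$ in $N$ is a future set.
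It is therefore the epigraph of an admissible function $\bar u$ on $S$.
We have $|\bar u|\le\varepsilon/2$, and $\bar u=u$ on $\overline B_r$ because $K$ is achronal.
\end{step}

\begin{step}
We approximate $\bar u$ by smooth maximizers.
Let $\bar u_j$ be mollifications of $\bar u$ with $|\bar u_j-\bar u|\le1/j$.
They are uniformly Lipschitz and satisfy $|\bar u_j|\le\varepsilon/2$.
Let $\alpha\ge0$ be a smooth function on $S$ whose zero set is $\overline B_{r/2}$.
For a constant $\Gamma>0$, put
\[
f_j(t,x):=f(t,x)+\big(\Gamma+j\,\alpha(x)\big)\big(t-\bar u_j(x)\big).
\]
We fix $\Gamma$ so large that every $f_j$ satisfies the barrier conditions \eqref{eq:barrier} on $\partial N$.
Theorem~\ref{th:existence} provides smooth spacelike maximizers $v_j$ of $\JJ_{f_j}$.
Up to an additive constant, $\JJ_{f_j}=\JJ_f-\mathcal P_j$, where
\[
\mathcal P_j(v):=\int_S(\Gamma+j\alpha)\int_{\bar u_j}^{v}(z-\bar u_j)\,\sigma\,\d z\,\d x .
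\]
This quantity is comparable with $\int_S(\Gamma+j\alpha)(v-\bar u_j)^2\,\d x$.
In particular $\mathcal P_j(\bar u)\to0$, and so
\begin{equation}\label{eq:penal}
\JJ_f(v_j)-\mathcal P_j(v_j)\ge\JJ_f(\bar u)-o(1).
\end{equation}

Along a subsequence, $v_j$ converges uniformly to an admissible function $v$.
By \eqref{eq:penal} the numbers $\mathcal P_j(v_j)$ are bounded, so $v=\bar u$ outside $B_{r/2}$.
Upper semicontinuity gives
\[
\JJ_f(v)-c\int_S(v-\bar u)^2\,\d x\ge\JJ_f(\bar u)
\]
for some $c>0$.
On the other hand, $v|_{B_r}$ extended by $u$ is a competitor for $u$ in $I\times B$, so that $\JJ_f(v)\le\JJ_f(\bar u)$.
Hence $v=\bar u$, and $v_j\to u$ uniformly on $\overline B_r$.
\end{step}

\begin{step}
We construct a temporal function which cuts off a neighborhood of $y_0$.
If $y\in K\setminus\{y_0\}$, then $\exp_{y_0}^{-1}(y)$ is not causal.
Otherwise Lemma~\ref{lm:achronal} would show that the geodesic from $y_0$ to $y$ is null and lies in $\Sigma$, against our hypothesis.

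For small $\delta>0$, put $y_\delta:=(-\delta,0)$ and
\begin{align*}
U&:=\{y\in\CC\mid\exp_{y_\delta}^{-1}(y)\text{ is timelike}\},\\
K_\delta&:=\{(t,x)\mid |x|\le r/2,\ |t-u(x)|\le\delta\}\subset\CC .
\end{align*}
By the continuity of $\exp^{-1}$, we can fix $\delta$ such that $U$ does not meet $K_\delta\cap\{|x|=r/2\}$.
The function $l:=F\circ\exp_{y_\delta}^{-1}$ is temporal on $U$, and $y_0\in U$.
Set $\tau:=l-l(y_0)/2$.
Then $\tau(y_0)>0$, and $Q:=K_\delta\cap U\cap\{\tau\ge0\}$ is a compact subset of $U$ lying over $B_{r/2}$.
\end{step}

\begin{step}
We apply the gradient estimate.
For large $j$, the graph of $v_j$ over $B_{r/2}$ lies in $K_\delta$.
Its intersection with $U$ then satisfies hypothesis (1) of Theorem~\ref{th:gradient}.
Over $B_{r/2}$ we have $f_j=f+\Gamma\,(t-\bar u_j)$, which is bounded in $C^1$.
Thus the tilt of $v_j$ is bounded on a fixed ball about $0$, uniformly in $j$.
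By Lemma~\ref{lm:elliptic}, $v_j\to u$ in $C^2$ on a smaller ball.
There $u$ is of class $C^{2,\beta}$, has bounded tilt, and solves $H[u]=f$, because $v_j-\bar u_j\to0$.
Schauder theory shows that $u$ is smooth.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regularity}]
A spacelike hypersurface has no null tangent vector.
Hence every point of a null geodesic segment in $\Sigma$, endpoints included, is singular.

Conversely, let $y\in\sing(\Sigma)$.
By Proposition~\ref{pr:local}, a null segment in $\Sigma$ starts at $y$.
Under time reversal $\Sigma$ becomes a local maximizer of $\JJ_{-f}$, so another one ends at $y$.
Any two such segments form an unbroken geodesic.
Indeed, a corner would produce a timelike geodesic between nearby points of $\Sigma$, which contradicts Lemma~\ref{lm:achronal}.
Extend this geodesic as far as possible within $\Sigma$.
An endpoint in $\Sigma$ would again be singular, and the same argument would continue the geodesic beyond it.

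Finally, let $\tau$ be temporal on $M$.
Over a compact set we have $|v|\le C\,\d\tau(v)$ for causal $v$, with respect to an auxiliary Riemannian metric.
So a causal curve in a compact set has finite length and two endpoints.
This proves the last assertion.
\end{proof}

\subsection{The Dirichlet problem}

In the following statement $S$ need not be compact, and no regularity of $\partial D$ is required.
The boundedness assumption plays the role of the relative compactness of the domain of dependence in \cite{Ba88}.

\begin{corollary}[Dirichlet problem]\label{cor:Dirichlet}
Let $M=\R\times S$ be globally hyperbolic, let $D\subset S$ be open and relatively compact, and let $u_0$ be admissible on $S$.
Assume that no causal curve joins two distinct points of the graph of $u_0$ over $\partial D$.
Assume also that the admissible functions which equal $u_0$ outside $D$ are uniformly bounded on $D$.
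Then, for every $f\in C^\infty(M)$, the functional $\JJ_f$ over $D$ attains its maximum in this class.
Every maximizer is smooth and spacelike in $D$, where it solves $H=f$.
\end{corollary}

\begin{proof}
A maximizer exists by the Arzel\`a--Ascoli theorem and upper semicontinuity.
Its graph $\Sigma$ over $D$ is a local maximizer.
If $\sing(\Sigma)\neq\emptyset$, Theorem~\ref{th:regularity} gives a null geodesic in $\Sigma$ with no endpoint in $\Sigma$.
Since $\overline\Sigma$ is compact, this geodesic has two endpoints, which lie over $\partial D$.
They are distinct because $t$ increases along it.
This contradicts the hypothesis.
\end{proof}

\section{Constant mean curvature foliations from Ricci curvature bounds}\label{sc:CMC}

In this section $M=\R\times S$ is globally hyperbolic and $S$ is compact.
The following notion goes back to Eardley and Smarr \cite{ES}.

\begin{definition}[Crushing singularity]
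We say that $M$ has a \emph{crushing singularity} in the past if there are spacelike functions $w_j$ on $S$ with $\max w_j\to-\infty$ and $\min H[w_j]\to+\infty$.
\end{definition}

Define $\psi$ on causal vectors by $\meas=\e^{-\psi(v)}\sqrt{|\det g_v|}\,\d t\,\d x$.
Let $\psi'$ and $\psi''$ be its derivatives along the geodesic with velocity $v$.
For $N\in(n,\infty)$, the weighted Ricci curvature of \cite{LMO} is
\[
\Ric_N(v):=\Ric(v)+\psi''-\frac{(\psi')^2}{N-n}.
\]
Move a spacelike hypersurface along its normal geodesics.
The expansion $\vartheta=H+\psi'$ satisfies the Raychaudhuri inequality $\vartheta'\le-\vartheta^2/n-\Ric(\nu)$; see \cite{Mi-Ray,LMO}.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Ray}
H'\le-\frac{\vartheta^2}{n}-\frac{(\psi')^2}{N-n}-\Ric_N(\nu)\le-\frac{H^2}{N}-\Ric_N(\nu).
\end{equation}

\begin{theorem}[Constant mean curvature time]\label{th:CMC}
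Suppose that $M$ has a crushing singularity in the past.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every sufficiently large $h$, there is a smooth spacelike Cauchy hypersurface of constant mean curvature $h$.
\item Assume in addition that $\Ric_N(v)\ge K\,F(v)^2$ for all timelike $v$, where $K\in\R$ and $N\in(n,\infty)$.
Then there is a family $(\Sigma_h)_{h\ge h_0}$ of such hypersurfaces which smoothly foliates the causal past of $\Sigma_{h_0}$, and $-h$ is a temporal function on this region.
Every compact spacelike hypersurface of constant mean curvature in this region is a leaf.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)
Let $h\ge\max H[w_1]$.
For large $j$ we have $w_j<w_1$ and $H[w_j]\ge h$.
Now apply Lemma~\ref{lm:slab} and Theorem~\ref{th:existence}.

(ii)
Fix $h_0>0$ as in (i) with $h_0^2+NK>0$, and let $u_{h_0}$ be a solution of $H=h_0$.
Let $\LL$ be the linearization of $H$ at any spacelike solution $u$ of $H[u]=h\ge h_0$.
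The motion along normal geodesics changes the graphing function with initial speed $(\d t-\d u)(\nu)=W>0$.
Since $H[u]$ is constant, \eqref{eq:Ray} gives $\LL W\le-h^2/N-K<0$.
Thus $\zeta\longmapsto\LL(W\zeta)$ has a negative zeroth-order coefficient.
It follows that $\LL$ is invertible and $\LL^{-1}(1)<0$.
The implicit function theorem yields a smooth family of solutions $u_h$ with $\partial_hu_h<0$, defined on a maximal interval $[h_0,h_1)$.

Suppose that $h_1<\infty$, and choose $j$ with $w_j<u_{h_0}$ and $H[w_j]>h_1$.
By the touching principle, $u_h$ never meets $w_j$.
So the graphs stay in a compact set.
Theorem~\ref{th:gradient}, with $\tau$ equal to $t$ plus a large constant, and Lemma~\ref{lm:elliptic} show that $u_h$ converges smoothly to a spacelike solution as $h\to h_1$.
The implicit function theorem then extends the family, a contradiction.
Hence $h_1=\infty$.

At a maximum point of $u_h$, the touching principle bounds $h$ by the mean curvature of the slice $\{t=\max u_h\}$.
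The slices have bounded mean curvature on compact time intervals, so $\max u_h\to-\infty$.
Therefore $(h,x)\longmapsto(u_h(x),x)$ is a diffeomorphism onto $\{t\le u_{h_0}\}$.
The level sets of $-h$ are spacelike and $-h$ increases along $\partial_t$, so it is temporal.

Finally, let $\Sigma$ be a compact spacelike hypersurface in this region with constant mean curvature $\bar h$.
Touching it with leaves at the extrema of $h|_\Sigma$ gives $\max_\Sigma h\le\bar h\le\min_\Sigma h$.
Thus $\Sigma$ is an open and closed subset of $\Sigma_{\bar h}$.
\end{proof}

\begin{remark}[Direction-dependent weights]
In \cite{Mi-Ray} the mean curvature is the unweighted expansion $\vartheta$.
In \cite{LMO} it is weighted by a $0$-homogeneous function on the causal vectors which need not come from a measure.
If this weight is smooth up to the light cone, both notions have the form $H+\mathfrak b(\nu)$, where $\mathfrak b$ is smooth and $1$-homogeneous on $\overline\Omega\setminus0$.
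The term $W\mathfrak b(\nu)=\mathfrak b(\frac12G_\xi)$ is smooth on $\EE$ and is absorbed into $k$ in \eqref{eq:E}.
In \eqref{eq:V} one adds $\mathfrak b(V)$, which leaves the formula for $f_R$ unchanged.
Hence Theorem~\ref{th:gradient} and the first assertion of Theorem~\ref{th:existence} hold for these notions with the same proofs.
The measure is needed for the variational statements.
\end{remark}

\end{document}
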